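\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ltwo}[1]{\|#1\|_{L_2}}
\newcommand{\Linf}[1]{\|#1\|_{L_\infty}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that hashing rows\\ preserves the restricted isometry property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matrix with $d$ columns has the \emph{restricted isometry property}
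(RIP) if it preserves the norm of every $k$-sparse vector up to a
factor $1\pm\eps$. Nelson, Price, and Wootters proved that a suitable
RIP matrix with bounded entries keeps this property when its rows are
added up, with random signs, in $m$ buckets of size $B$, provided that
$m>\eps^{-2}k\log d\log^2(Bk)$. Their proof combines a generic
chaining theorem for chaos processes with a delicate covering number
estimate.

We give a short proof whose only tools are Bernstein's inequality, the
bounded differences inequality, and a union bound. It needs only
$m\ge\eps^{-2}k\log d\log^2(2k)$ rows, and it drops their hypothesis
on the individual buckets and their lower bounds on $B$ and $k$. The
same argument proves the RIP, with the same number of rows, for partial
Fourier and partial circulant matrices. Their fast constructions
therefore follow without any earlier RIP theorem.

The idea is to use Maurey's sampling to write the distortion of a
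vector \emph{exactly} as a sum of expectations over small sets, so
that there is no approximation error to control.
\end{abstract}

\section{Introduction}\label{sec:intro}

Compressed sensing asks for a matrix $\Phi\in\C^{m\times d}$, with $m$
much smaller than $d$, such that a vector $x$ with few significant
coordinates can be reconstructed from $\Phi x$. Call $x$
\emph{$k$-sparse} if at most $k$ of its coordinates are nonzero, let
$T_k$ be the set of $k$-sparse $x\in\C^d$ with $\|x\|_2\le1$, and put
\[
 \delta_k(\Phi)=\sup_{x\in T_k}\bigl|\|\Phi x\|_2^2-\|x\|_2^2\bigr|.
\]
The matrix has the \emph{$(\eps,k)$-RIP} if $\delta_k(\Phi)\le\eps$.
When $\delta_{2k}(\Phi)<\sqrt2-1$, minimizing the $\ell_1$ norm
recovers nearly $k$-sparse vectors stably \cite{Can08}. A Gaussian
matrix has the RIP with $O(\eps^{-2}k\log(ed/k))$ rows (see
\cite{BDDW08}), but it is slow to apply, and iterative recovery
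algorithms apply it many times. One therefore wants RIP matrices that
have almost as few rows and can be applied in nearly linear time.

Nelson, Price, and Wootters \cite{NPW14} built such matrices by hashing
the rows of a taller structured matrix into buckets. In this work we
give an elementary proof of their main theorem, in a stronger form.

\subsection{Johnson-Lindenstrauss}

Fast RIP matrices also give fast dimensionality reduction. Krahmer and
Ward \cite{KW11} showed that if $\delta_k(\Phi)\le\eps/4$ and
$k\ge C\log N$, then after its columns are multiplied by random signs,
$\Phi$ preserves the distances among $N$ given points up to $1\pm\eps$
with high probability. The matrices analyzed here thus embed $N$ points
in dimension $O(\eps^{-2}\log N\log d\,(\log\log N)^2)$.

\subsection{Previous Work on Fast RIP Matrices, and Our Contribution}

The RIP of randomly sampled Fourier rows was proved by Cand\`es and Tao
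\cite{CT06} and sharpened in \cite{RV08,CGV13} using Dudley's
inequality. Krahmer, Mendelson, and Rauhut \cite{KMR14} handled partial
circulant matrices by bounding suprema of chaos processes in terms of
Talagrand's $\gamma_2$ functional. The proof in \cite{NPW14} starts
from that bound and passes to covering numbers. It estimates these by
Maurey's empirical method, symmetrization, Gaussian concentration, and
a separate treatment of large and small coordinates. Its applications
then import the RIP theorems of \cite{RV08,CGV13,KMR14}. The related
analysis of random block diagonal matrices in \cite{EYRW} also rests on
\cite{KMR14}.

Later work improved the bounds for sampled rows. Following Bourgain
\cite{Bou14}, Haviv and Regev \cite{HR16} showed by elementary means
that $O(k\log^2k\log d)$ Fourier rows suffice for constant $\eps$, with
no hashing. Their simpler argument costs a factor $\eps^{-4}$, and a
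longer one comes within logarithmic factors of $\eps^{-2}$; see also
\cite{BDJR}. For constant $\eps$, the same count is known for circulant
matrices whose rows are chosen at random \cite{HPX}. Recently Burstein,
Iosevich, and Krause \cite{BIK26} removed one more logarithm for
Fourier matrices by entropic mirror descent. Their bound is better than
ours for those matrices when $\eps$ is constant, and they remark that
its factor $\eps^{-5}$ can be lowered to $\eps^{-2}\log(2/\eps)$. None
of these results contains the theorem of \cite{NPW14}, which hashes a
general matrix and depends on $\eps$ only through $\eps^{-2}$. We know
of no earlier proof of that theorem besides the original one.

\paragraph{Our Main Contribution:} We prove the theorem of
\cite{NPW14} from two textbook tail bounds. The whole proof is in
Sections \ref{sec:proof} and \ref{sec:decomp}. It uses no theorem on
suprema of random processes, no symmetrization, and no covering number
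estimate. Figure \ref{fig:results} lists the resulting bounds. As a
by-product we save a factor $\log d$ over \cite{KMR14} for circulant
matrices with an arbitrary fixed set of rows, a bound we have not found
in the literature.

\bigskip

Several ingredients are borrowed. Maurey's method was applied to the
RIP in \cite{RV08}. From Haviv and Regev \cite{HR16}, whose proof is
the closest to ours, we take the idea of matching amplitude $2^{-j/2}$
with about $2^j\log k$ samples while tolerating a small fraction of bad
coordinates. Averaging a union bound over Maurey's samples appears in
the margin bounds of \cite{SFBL98}, and Burstein, Catani, and Krause
\cite{BCK26} use exactly unbiased sampling to transfer uniform bounds
on quadratic forms. Comparing a sample with its two halves is the
antithetic coupling of multilevel Monte Carlo \cite{Gil15}. What we add
is the combination of these ideas into the exact decomposition of Lemma
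\ref{lem:decomp}.

\begin{figure}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|}
\hline
Ensemble & Order of the number of rows & Restrictions & Reference\\
\hline
Partial Fourier & $\eps^{-2}k\log d\log^3k$ & & \cite{RV08,CGV13}\\
Partial Fourier & $\eps^{-2}\log^2(1/\eps)\,k\log d\log^2(k/\eps)$ & & \cite{HR16}\\
Partial Fourier & $\eps^{-5}k\log(ed/k)\log(k/\eps)$ & & \cite{BIK26}\\
Partial circulant & $\eps^{-2}k\log^2d\log^2k$ & & \cite{KMR14}\\
Either one, hashed & $\eps^{-2}k\log d\log^2(k\log d)$ & lower bounds on $B,k$ & \cite{NPW14}\\
\hline
Either one, hashed or not & $\eps^{-2}k\log d\log^2(2k)$ & & this work\\
\hline
\end{tabular}
\caption{Numbers of rows that suffice for the $(\eps,k)$-RIP.}
\label{fig:results}
\end{figure}

\subsection{Notation and Preliminaries}

Throughout, $d\ge2$, $k\ge1$, $[n]=\{1,\dots,n\}$, and logarithms are
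natural. We write $f\lesssim g$ if $f\le Cg$ for an absolute constant
$C$. The operator and Frobenius norms are $\|\cdot\|$ and
$\|\cdot\|_F$. A \emph{block vector} $y\in(\C^B)^n$ has blocks
$y(1),\dots,y(n)\in\C^B$, and we set
\[
 \ip yz_{L_2}=\frac1n\sum_{b=1}^n\ip{y(b)}{z(b)},\qquad
 \Ltwo y^2=\ip yy_{L_2},\qquad
 \Linf y=\max_{b\in[n]}\|y(b)\|_2 .
\]
A linear map $V:\C^d\to(\C^B)^n$ is \emph{flat} if $\Linf{Ve_l}\le1$
for every standard basis vector $e_l$.

These are the two tail bounds that we use.

\begin{fact}[Bernstein's inequality {\cite[Theorem 2.10]{BLM13}}]
\label{fact:bernstein}
Let $W_1,\dots,W_m$ be independent real random variables with
$\sum_b\E|W_b|^p\le\frac{p!}2vc^{p-2}$ for all integers $p\ge2$. Then
for $t>0$,
\[
 \Pr\Bigl[\Bigl|\sum_b(W_b-\E W_b)\Bigr|>\sqrt{2vt}+ct\Bigr]\le2e^{-t}.
\]
\end{fact}

\begin{fact}\label{fact:mean}
Let $\bar Y$ be the average of $q$ independent copies of a random
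vector $Y\in\C^B$ with $\|Y\|_2\le1$. Then for $t\ge1/2$,
\[
 \Pr\bigl[\|\bar Y-\E Y\|_2>\sqrt{8t/q}\,\bigr]\le e^{-t}.
\]
\end{fact}

Indeed, $\|\bar Y-\E Y\|_2$ has second moment at most $1/q$, and it
changes by at most $2/q$ when one copy is changed. By the bounded
differences inequality \cite[Theorem 6.2]{BLM13}, it exceeds
$(1+\sqrt{2t})/\sqrt q$ with probability at most $e^{-t}$, and
$1+\sqrt{2t}\le\sqrt{8t}$.

\subsection{Organization}

Section \ref{sec:overview} recalls the construction, states the main
theorem, and explains the proof. Section \ref{sec:results} treats the
Fourier and circulant ensembles. Section \ref{sec:proof} derives the
main theorem from a decomposition lemma, which is proved in Section
\ref{sec:decomp}.

\section{Technical Overview}\label{sec:overview}

\begin{definition}[The construction of \cite{NPW14}]\label{def:hash}
Split a matrix $A\in\C^{mB\times d}$ into buckets $A_1,\dots,A_m$ of
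$B$ consecutive rows each, so that $Ax$ is the block vector
$(A_1x,\dots,A_mx)$. Let $\sigma_{b,i}$ be independent uniform signs,
independent of $A$. The \emph{hash map} $H:(\C^B)^m\to\C^m$ and the
matrix $\Phi$ are given by
\[
 (Hy)_b=\sum_{i=1}^B\sigma_{b,i}\,y(b)_i,\qquad \Phi=HA .
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$, $B\ge1$, and $m\ge\eps^{-2}k\log d\log^2(2k)$. Let
$A\in\C^{mB\times d}$ have entries of modulus at most $1$. With
probability at least $1-d^{-3}$ over the signs,
\begin{equation}\label{eq:main}
 \delta_k\bigl(\Phi/\sqrt{mB}\bigr)\lesssim
 \eps+\delta_k\bigl(A/\sqrt{mB}\bigr).
\end{equation}
In particular, if $A$ is a random matrix with such entries and
\begin{equation}\tag{$\star$}\label{eq:star}
 \E\,\delta_k\bigl(A/\sqrt{mB}\bigr)\lesssim\sqrt{L/(mB)}
 \quad\text{for some }L\le mB\eps^2,
\end{equation}
then $\Phi/\sqrt{mB}$ has the $(O(\eps),k)$-RIP with probability at
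least $3/4$.
\end{theorem}

This contains the main theorem of Nelson, Price, and Wootters
\cite[Theorem 6]{NPW14}. They reach the last conclusion from bounded
entries, \eqref{eq:star}, and three more hypotheses:
\begin{enumerate}
\item with probability $7/8$, for all $s\le2k$ one has
 $\max_b\sup_{x\in T_s}\|A_bx\|_2\le Q_1\sqrt B+Q_2\sqrt s$;
\item $B\ge\max\{Q_2^2\log^2m,\ Q_1^2\log m\log k\}$ and
 $k\ge Q_1^2\log^2m$;
\item $m>\eps^{-2}k\log d\log^2(Bk)$.
\end{enumerate}
We do not need the first two. The third implies our condition on $m$
when $B\ge2$. When $B=1$ we have $\|\Phi x\|_2=\|Ax\|_2$, so
\eqref{eq:main} holds for every $m$.

The proof uses just one property of $H$, a tail bound for a single pair
of vectors. We give it a name so that we can reuse the proof in Section
\ref{sec:results}.

\begin{definition}\label{def:conc}
The \emph{error form} of a linear map $G:(\C^B)^n\to\C^m$ is the
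symmetric, $\R$-bilinear form
\[
 \Delta(y,z)=\re\Bigl(\frac1m\ip{Gy}{Gz}-\ip yz_{L_2}\Bigr).
\]
A random $G$ is \emph{concentrated} if, for an absolute constant $C_0$,
all $r,t>0$, and all fixed $y,z$ with $\Linf y,\Linf z\le r$,
\begin{equation}\label{eq:conc}
 \Pr\Bigl[|\Delta(y,z)|>C_0\Bigl(r\Ltwo y\sqrt{\frac tm}
   +\frac{r^2t}m\Bigr)\Bigr]\le2e^{-t}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:general}
Let $V:\C^d\to(\C^B)^n$ be a fixed flat map, and let
$G:(\C^B)^n\to\C^m$ be concentrated. Let $\eps\in(0,1)$ and
$m\ge\eps^{-2}k\log d\log^2(2k)$. With probability at least
$1-d^{-3}$, every $x\in T_k$ satisfies
\[
 \Bigl|\frac1m\|GVx\|_2^2-\Ltwo{Vx}^2\Bigr|
 \lesssim\eps\bigl(1+\Ltwo{Vx}^2\bigr).
\]
\end{theorem}

Here is the idea. In \eqref{eq:conc}, $r$ and $t$ enter only through
$r^2t$, so halving $r^2$ lets a union bound cover quadratically more
pairs. After scaling, $x$ is the mean of a random signed basis vector.
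Average about $2^j\log k$ copies of this vector, apply $V$, and erase
the blocks of norm above $2^{-j/2}$. There are
$\exp(O(2^j\log k\log d))$ possible outcomes, so the union bound costs
the same for every $j$.

Let $y_j$ be the \emph{expected} outcome. Nothing is erased when $j=0$,
so $y_0=Vx$, and $\Delta(Vx,Vx)$ telescopes into the terms
$\Delta(y_j-y_{j+1},y_j+y_{j+1})$. Since $\Delta$ is bilinear, its two
arguments can be replaced by independent unbiased estimates. To
estimate $y_j-y_{j+1}$, we compare a sample at level $j+1$ with its two
halves. These cancel exactly on each block where nothing is erased. A
block of $Vx$ of norm $\mu$ is rarely erased until $2^{-j/2}$ drops to
about $\mu$, and from then on its squared contributions form a
geometric series with sum $O(\mu^2)$. This controls the factor
$\Ltwo y$ in \eqref{eq:conc} over all levels at once.

\section{Main Results}\label{sec:results}

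We first deduce the two concrete results of \cite[Theorems 7 and
9]{NPW14}, now for all $B\ge1$ and $k\ge1$. The case $B=1$ is the
ensemble without hashing. In both cases Theorem \ref{thm:general}
supplies the RIP of $A$ itself. For the Fourier, Walsh--Hadamard, and
circulant matrices, a fast transform computes $\Phi x=HAx$ in time
$O(d\log d+mB)$.

\subsection{Bounded orthogonal ensembles}

\begin{theorem}\label{thm:fourier}
Let $U\in\C^{d\times d}$ satisfy $U^*U=dI$ and $|U_{ij}|\le1$, and let
$A$ consist of $mB$ independent uniformly random rows of $U$. If
$\eps\in(0,1)$ and $m\ge C\eps^{-2}k\log d\log^2(2k)$ for a large
enough absolute constant $C$, then $\Phi/\sqrt{mB}$ has the
$(\eps,k)$-RIP with probability at least $1-2d^{-3}\ge3/4$.
\end{theorem}

\begin{proof}
Put $M=mB$, and view $\C^d$ as $d$ blocks of size one. Then $U$ is flat
and $\Ltwo{Ux}=\|x\|_2$. Also $A=GU$, where
$Gy=(y(\omega_1),\dots,y(\omega_M))$ for independent uniform
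$\omega_i\in[d]$. If $\Linf y,\Linf z\le r$, the variables
$W_i=\re\bigl(y(\omega_i)\overline{z(\omega_i)}\bigr)$ have mean
$\re\ip yz_{L_2}$ and satisfy $\E|W_i|^p\le r^{2p-2}\Ltwo y^2$ for
$p\ge2$. Fact \ref{fact:bernstein}, with $v=Mr^2\Ltwo y^2$ and $c=r^2$,
shows that $G$ is concentrated.

Since $M\ge m$, Theorem \ref{thm:general} gives
$\delta_k(A/\sqrt M)\lesssim\eps/\sqrt C$, and then Theorem
\ref{thm:main} gives $\delta_k(\Phi/\sqrt M)\lesssim\eps/\sqrt C$. Each
step fails with probability at most $d^{-3}$.
\end{proof}

\subsection{Circulant matrices}

Here, and only here, we use the Hanson--Wright inequality
\cite[Theorem 1.1]{RV13}: if $D\in\R^{d\times d}$, $t>0$, and
$\xi\in\{\pm1\}^d$ is uniform, then
$|\xi^TD\xi-\tr D|\lesssim\sqrt t\,\|D\|_F+t\|D\|$ with probability at
least $1-2e^{-t}$.

\begin{theorem}\label{thm:circulant}
Fix any $\Omega\subseteq[d]$ of size $mB$, let $\xi\in\{\pm1\}^d$ be
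uniform, and let $Ax$ be the restriction to $\Omega$ of the cyclic
convolution $\xi*x$. If $\eps\in(0,1)$ and
$m\ge C\eps^{-2}k\log d\log^2(2k)$ for a large enough absolute constant
$C$, then $\Phi/\sqrt{mB}$ has the $(\eps,k)$-RIP with probability at
least $1-2d^{-3}\ge3/4$.
\end{theorem}

\begin{proof}
Put $M=mB$ and again use blocks of size one. The Fourier matrix $F$,
with entries of modulus one, is flat and has $\Ltwo{Fx}=\|x\|_2$. Let
$R_\Omega$ be restriction to $\Omega$. As in \cite{KMR14}, the
convolution theorem gives $A=GF$, where
\[
 Gy=X(y)\xi,\qquad X(y)=\tfrac1dR_\Omega F^*\diag(y)F .
\]
Since $F/\sqrt d$ is unitary with entries of modulus $d^{-1/2}$, we
have $\|X(y)\|\le\Linf y$ and $\|X(y)\|_F^2=M\Ltwo y^2$.

Suppose $\Linf y,\Linf z\le r$, and let $D$ be the entrywise real part
of $X(z)^*X(y)$. Then $\xi^TD\xi=\re\ip{Gy}{Gz}$, and polarization
gives $\tr D=M\re\ip yz_{L_2}$. Moreover $\|D\|\le r^2$ and
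$\|D\|_F\le r\sqrt M\Ltwo y$. By the Hanson--Wright inequality, $G$ is
concentrated. The entries of $A$ are signs, so we can finish as in
Theorem \ref{thm:fourier}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\Z=\{\pm e_l,\pm\mathbf{i}e_l:l\in[d]\}$. If $x\in T_k$, the
absolute values of the real and imaginary parts of its coordinates sum
to at most $\sqrt{2k}$, so $x/\sqrt{2k}\in\conv\Z$. Put
$J=\lceil\log_2k\rceil$ and $r_j=2^{-j/2}$. The following lemma, which
does not involve $G$, is proved in Section \ref{sec:decomp}.

\begin{lemma}\label{lem:decomp}
For every flat $V$ there are finite sets $S_0,\dots,S_J$ of block
vectors, with
\[
 \log|S_j|\lesssim2^j\log(2k)\log d
 \qquad\text{and}\qquad
 \Linf g\le2r_j\ \text{ for all }g\in S_j,
\]
that have the following property. For each $x\in\conv\Z$ there are
block vectors $y_0,\dots,y_{J+1}$, with $y_0=Vx$ and $y_{J+1}=0$, and
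random elements $g_j^-,g_j^+$ of $S_j$ for $0\le j\le J$, such that
\begin{equation}\label{eq:decomp}
 \E g_j^\pm=y_j\pm y_{j+1}
 \qquad\text{and}\qquad
 \sum_{j=0}^J\E\Ltwo{g_j^-}^2\le32\Ltwo{Vx}^2+\frac{12}k .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Apply \eqref{eq:conc} to every pair $g,h\in S_j$, with $r=2r_j$ and
$t=\log(2^{j+2}d^3|S_j|^2)$. The failure probabilities add up to at
most $\sum_j2^{-j-1}d^{-3}\le d^{-3}$. Fix a $G$ for which no pair
fails. We have $r^2t\lesssim\log(2k)\log d$ and
$r\Ltwo g\sqrt{t/m}\le\eps\Ltwo g^2+r^2t/(\eps m)$, so
\begin{equation}\label{eq:union}
 |\Delta(g,h)|\lesssim\eps\Ltwo g^2+\frac{\log(2k)\log d}{\eps m}
 \qquad\text{for all $j$ and all }g,h\in S_j .
\end{equation}

Now let $x\in\conv\Z$, and take $y_j$ and $g_j^\pm$ from Lemma
\ref{lem:decomp}. Let $h_j$ be a copy of $g_j^+$ independent of
$g_j^-$. Since $\Delta$ is symmetric and bilinear,
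\begin{align*}
 \Delta(Vx,Vx)
 &=\sum_{j=0}^J\bigl(\Delta(y_j,y_j)-\Delta(y_{j+1},y_{j+1})\bigr)\\
 &=\sum_{j=0}^J\Delta(y_j-y_{j+1},\,y_j+y_{j+1})
  =\sum_{j=0}^J\E\Delta(g_j^-,h_j).
\end{align*}
By \eqref{eq:union}, \eqref{eq:decomp}, $J+1\lesssim\log(2k)$, and the
assumption on $m$,
\[
 |\Delta(Vx,Vx)|
 \lesssim\eps\Bigl(\Ltwo{Vx}^2+\frac1k\Bigr)
   +\frac{\log^2(2k)\log d}{\eps m}
 \lesssim\eps\Bigl(\Ltwo{Vx}^2+\frac1k\Bigr).
\]
For $x\in T_k$, apply this to $x/\sqrt{2k}$ and multiply by $2k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We check that $H$ is concentrated. For $a\in\C^B$ and an integer
$p\ge1$, expanding the power and comparing term by term with
independent standard Gaussians $\gamma_i$ gives Khintchine's bound
\[
 \E\Bigl|\sum_i\sigma_{b,i}a_i\Bigr|^{2p}
 \le\E\Bigl(\sum_i\gamma_i|a_i|\Bigr)^{2p}\le2^pp!\,\|a\|_2^{2p}.
\]
Suppose $\Linf y,\Linf z\le r$. The variables
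$W_b=\re\bigl((Hy)_b\overline{(Hz)_b}\bigr)$ are independent, and
$m\Delta(y,z)=\sum_b(W_b-\E W_b)$. By Cauchy--Schwarz, for $p\ge2$,
\[
 \E|W_b|^p\le2^pp!\,\|y(b)\|_2^p\|z(b)\|_2^p
 \le2^pp!\,r^{2p-2}\|y(b)\|_2^2 .
\]
Fact \ref{fact:bernstein}, with $v=8mr^2\Ltwo y^2$ and $c=2r^2$, gives
\eqref{eq:conc} with $C_0=4$.

The map $V=A/\sqrt B$ is flat, and $\Ltwo{Vx}^2=\|Ax\|_2^2/(mB)$. Write
$\delta=\delta_k(A/\sqrt{mB})$. By Theorem \ref{thm:general}, with
probability at least $1-d^{-3}$,
\[
 \sup_{x\in T_k}\frac1{mB}\bigl|\|\Phi x\|_2^2-\|Ax\|_2^2\bigr|
 \lesssim\eps(2+\delta),
\]
and \eqref{eq:main} follows from the triangle inequality. Under
\eqref{eq:star}, Markov's inequality gives $\delta\lesssim\eps$ with
probability at least $7/8$. The total failure probability is then at
most $1/8+d^{-3}\le1/4$.
\end{proof}

\section{The decomposition}\label{sec:decomp}

\begin{proof}[Proof of Lemma \ref{lem:decomp}]
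\emph{The sets.} Let $s=\lceil200\log(2k)\rceil$. For $0\le j\le J$,
let $f_j(u)$ be $Vu$ with every block of norm greater than $r_j$
replaced by zero, and let $f_{J+1}(u)=0$. Let $S_j$ consist of the
vectors
\begin{equation}\label{eq:g}
 \frac{f_j(u)+f_j(v)}2\pm f_{j+1}\Bigl(\frac{u+v}2\Bigr),
\end{equation}
where each of $u,v$ is an average of $2^js$ elements of $\Z$, with
repetition allowed. Then $|S_j|\le2(4d)^{2^{j+1}s}$, and every block of
\eqref{eq:g} has norm at most $2r_j$.

\medskip\noindent
\emph{The means.} Given $x\in\conv\Z$, choose a random element $Z$ of
$\Z$ with $\E Z=x$. Let $u_j$ and $v_j$ be independent, each an average
of $2^js$ independent copies of $Z$. Put $y_j=\E f_j(u_j)$, and let
$g_j^\pm$ be \eqref{eq:g} evaluated at $(u_j,v_j)$. Since $(u_j+v_j)/2$
has the same law as $u_{j+1}$, we get $\E g_j^\pm=y_j\pm y_{j+1}$.
Clearly $y_{J+1}=0$. Since $V$ is flat and $r_0=1$, we have
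$f_0(u_0)=Vu_0$, and so $y_0=Vx$.

\medskip\noindent
\emph{The second moments.} Fix a block $b$, and let
$\mu=\|(Vx)(b)\|_2$. Consider a level $j<J$ with $r_j\ge2\mu$. Apply
Fact \ref{fact:mean} with $Y=(VZ)(b)$, $q=2^js$, and $t=\log(2k)$, so
that $\sqrt{8t/q}\le r_j/5$. With probability at least $1-1/k$, both
$(Vu_j)(b)$ and $(Vv_j)(b)$ have norm at most
\[
 \mu+r_j/5\le0.7\,r_j\le r_{j+1},
\]
and hence so does their midpoint. In that case block $b$ is erased in
none of the three terms of \eqref{eq:g}, and $g_j^-(b)=0$ because $V$
is linear. In all other cases we use $\|g_j^-(b)\|_2^2\le4r_j^2$. As
$r_j^2=2^{-j}$ and $2^J\ge k$,
\[
 \sum_{j=0}^J\E\|g_j^-(b)\|_2^2
 \le\sum_{j:\,r_j<2\mu}4r_j^2+\frac1k\sum_{j<J}4r_j^2+4r_J^2
 \le32\mu^2+\frac8k+\frac4k .
\]
Averaging over $b$ gives \eqref{eq:decomp}.
\end{proof}

\section{Conclusion}

Hashing, row sampling, and subsampled convolution obey the same tail
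bound for a fixed pair of vectors, and one exact decomposition turns
that bound into the RIP. The decomposition does not depend on $\eps$,
which is why no factor $\log(1/\eps)$ appears. It also never asks for
all blocks to be estimated well at once, which is why no hypothesis on
the buckets is needed.

Two factors of $\log(2k)$ remain, one from the number of levels and one
from the sample size $s$. For sampled rows and constant $\eps$, one of
them can be removed \cite{BIK26}. We do not know whether this can be
done in the generality of Theorem \ref{thm:main}.

\end{document}
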